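\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\KFT}{\mathsf{K4.3}}
\newcommand{\GLT}{\mathsf{GL.3}}
\newcommand{\coNP}{\textup{\textsc{coNP}}}
\newcommand{\sig}{\textit{sig}}
\newcommand{\sub}{\textit{sub}}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\T}{\mathfrak T}
\newcommand{\up}{{\uparrow}}
\newcommand{\Up}{{\Uparrow}}

\title[Interpolant existence above $\KFT$]{Craig Interpolant Existence above $\KFT$\\ by Induction and Pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurucz, Wolter and Zakharyaschev proved that the existence of a Craig interpolant for two given formulas is \coNP-complete in every consistent finitely axiomatisable normal modal logic containing $\KFT$. We give a short proof of this theorem that assumes only the basic properties of canonical models. An induction along the canonical model shows that the absence of an interpolant is always witnessed by two finite words, whose letters are irreflexive points, clusters and tadpoles. A finite automaton recognises the words that validate the logic, so the witness can be pumped down. No canonical formulas are needed, and, for each fixed logic, the witnesses have linear rather than cubic size.
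\end{abstract}

\maketitle

\section{Introduction}

A \emph{Craig interpolant} for formulas $\varphi_1$ and $\varphi_2$ in a modal logic $L$ is a formula $\iota$, built from their common variables, such that $\varphi_1\to\iota$ and $\iota\to\varphi_2$ belong to $L$. If $L$ has the Craig interpolation property, there is an interpolant exactly when $\varphi_1\to\varphi_2$ belongs to $L$. Above $\KFT$, the logic of linear transitive frames, this equivalence fails in all logics of unbounded depth~\cite{GM,Wolter97}. Deciding whether two given formulas have an interpolant then becomes a task of its own, the \emph{interpolant existence problem} (IEP). In several other formalisms the IEP is harder than validity~\cite{AJMOW,JW}. Kurucz, Wolter and Zakharyaschev showed that this does not happen over linear frames.

\begin{theorem}[{\cite[Theorem 4.9]{KWZ}}]\label{main}
The IEP is \coNP-complete for every consistent finitely axiomatisable normal modal logic $L\supseteq\KFT$.
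\end{theorem}

Their proof starts from two bisimilar models based on descriptive frames. It selects a few relevant points, cuts the models into definable intervals around them, and rebuilds each interval by a case analysis. The rebuilt models have to satisfy the given formulas, be bisimilar, validate $L$ and consist of few components, all at once. Validity of $L$ is controlled by canonical formulas, and a second pass through the construction bounds the size of the components.

In this article, we give a simpler proof by separating the existence of a finite witness from its size. We regard a model as a word whose letters are irreflexive points, finite clusters and \emph{tadpoles}, that is, clusters followed by an infinite descending chain. The argument has three ingredients.
\begin{itemize}
\item[--] A preorder on frames that respects concatenation and preserves validity replaces canonical formulas. One lemma about it (Lemma~\ref{ladder}) says when a tadpole can stand in for a part of a frame.
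\item[--] A witness is built by induction along the canonical model, starting from its far end. A successor step copies one cluster, and a limit step adds one tadpole. No attempt is made to keep the words short.
\item[--] For a fixed axiom, the words validating it are recognised by a finite automaton. So a shortest witness is short, by pumping.
\end{itemize}
The proof also yields the quasi-finite and quasi-polysize bisimilar model properties of~\cite[Theorems 4.2 and 4.7]{KWZ}. For a fixed logic, our size bound is linear in the input formulas, where that of~\cite{KWZ} is cubic; its dependence on the logic is worse. We do not treat the further results of~\cite{KWZ} on cofinal subframe logics and temporal logics.

In \S\ref{prelims}, we prove the facts about linear frames and canonical models that we need. In \S\ref{iep}, we define witnesses, derive Theorem~\ref{main} from two statements about them, and prove those statements. \S\ref{outlook} lists some open questions.

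\subsection{Related work}
The closest work is~\cite{KWZ}; see also the survey~\cite{survey}. From~\cite{KWZ} we take the shape of the witnesses: the periodically valued tadpoles, the choice between irreflexive and reflexive tails, and the three ways of matching parts of two models, which Definition~\ref{block} adapts. The preimages of clusters in Lemma~\ref{proj} correspond to their $\sigma$-blocks. None of their results is assumed.

The structure of finitely generated linear models (Lemma~\ref{canon}) goes back to Fine~\cite{Fine}; see also~\cite[Chapter 10]{CZ}. Frames with infinite descending tails were used to show that finitely axiomatisable logics of linear frames are decidable~\cite{ZA,Wolter96} and in \coNP~\cite{LW}. Keeping the last point at which a subformula holds is a classical device~\cite{ON}, and so is reading a linear model backwards with an automaton; cf.~\cite{CPP}. Patterns made of loops over a common alphabet play a role similar to that of our tadpoles in the separation of regular languages~\cite{PRZ,ACZ}. What we add is the argument that combines the three ingredients above, and the linear bound.

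\section{Preliminaries}\label{prelims}

We use the standard notions of bisimulation and canonical model~\cite{BRV,CZ}. Formulas are built from variables and $\top$ by $\neg$, $\land$ and $\Diamond$. We put $\Diamond^+\psi=\psi\lor\Diamond\psi$ and $\Box^+\psi=\psi\land\Box\psi$, and write $\sig(\psi)$ and $\sub(\psi)$ for the sets of variables and subformulas of $\psi$. A \emph{logic} is a normal modal logic containing
\[
\KFT=\mathsf{K4}\oplus\Box(\Box^+p\to q)\lor\Box(\Box^+q\to p).
\]

\subsection{Linear frames and words}
A \emph{frame} is a triple $\F=(W,R,\mathcal P)$, where $R$ is a transitive relation on $W$ that is \emph{connected} ($xRy$, $x=y$ or $yRx$, for all $x,y$), and $\mathcal P$ is a Boolean algebra of subsets of $W$ closed under $Y\mapsto R^{-1}Y$. Members of $\mathcal P$ are called \emph{internal}. We allow $W=\emptyset$. For a finite set $\tau$ of variables, a \emph{$\tau$-model} on $\F$ assigns an internal set to each variable in $\tau$. The \emph{colour} of a point is the set of variables true at it, and its \emph{$\sigma$-colour} is the intersection of this set with $\sigma$. The formulas valid in a frame form a logic; if it contains $L$, the frame is a \emph{frame for} $L$.

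We say that $x$ \emph{sees} $y$ if $xRy$. We write $x\le y$ if $xRy$ or $x=y$, and $x<y$ if $y\not\le x$. The equivalence classes of $\le$ are the \emph{clusters}, and they are linearly ordered. A cluster is \emph{degenerate} if it is a single irreflexive point. A \emph{root} is a $\le$-least point, and an \emph{upset} is a set closed under $R$-successors.

The \emph{ordered sum} $\F\lhd\G$ is the disjoint union of $\F$ and $\G$ in which every point of $\F$ also sees every point of $\G$. Its internal sets are the unions of an internal set of $\F$ and one of $\G$. Ordered sums of models are defined likewise. We identify an internal set with the restriction of the frame or model to it. Thus $\F=(\F\setminus V)\lhd V$ for every internal upset $V$.

For $k\ge1$ and $\ast\in\{\bullet,\circ\}$, the \emph{tadpole} $\T_k^\ast$ consists of a non-degenerate cluster $\{a_0,\dots,a_{k-1}\}$, its \emph{head}, followed by a \emph{tail}:
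\[
\{a_0,\dots,a_{k-1}\}<\dots<b_2<b_1<b_0 .
\]
The $b_j$ are all irreflexive if $\ast=\bullet$, and all reflexive if $\ast=\circ$. A set $Y$ is internal if
\[
b_j\in Y\iff a_{j\bmod k}\in Y\qquad\text{for all but finitely many $j$.}
\]
This is a frame: a non-empty internal $Y$ meets the tail, so $R^{-1}Y$ contains the head and almost all of the tail.

A \emph{piece} is a model of one of three kinds:
\begin{itemize}
\item[--] a single irreflexive point;
\item[--] a finite non-degenerate cluster, with all subsets internal;
\item[--] a model on a tadpole $\T_k^\ast$ in which every $b_j$ has the colour of $a_{j\bmod k}$.
\end{itemize}
A \emph{word} is a finite, possibly empty, sequence of pieces. We identify it with the ordered sum of its pieces and write concatenation as juxtaposition. The \emph{size} of a word is the number of its points outside tails.

\subsection{Profiles}
Let $\Phi$ be a finite set of formulas closed under subformulas. The \emph{profile} $\Phi(\M)$ of a model $\M$ is the set of formulas in $\Phi$ that are true somewhere in $\M$. The \emph{spectrum} $\Phi[\F]$ of a frame $\F$ is the set of profiles of all models on $\F$.

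For a colour $e$ and $S\subseteq\Phi$, let $t(e,S)$ be the set of formulas in $\Phi$ that come out true when a variable $p$ is read as `$p\in e$' and a formula $\Diamond\psi$ as `$\psi\in S$'. So if a point has colour $e$, and $S$ is the set of $\Phi$-formulas true at one or more of its successors, then the $\Phi$-formulas true at the point are those in $t(e,S)$. We call $e$ \emph{idle for} $S$ if $t(e,S)\subseteq S$.

\begin{lemma}\label{local}
Let $\N$ and $\M$ be models and $S=\Phi(\M)$.
\begin{itemize}
\item[$(a)$] Which $\Phi$-formulas are true in $\N\lhd\M$ at a point of $\N$ depends on $\M$ only through $S$. Hence $\Phi[\F\lhd\G]$ is determined by $\F$ and $\Phi[\G]$.
\item[$(b)$] If all colours in $\N$ are idle for $S$, then the $\Phi$-formulas true in $\N\lhd\M$ at a point of $\N$ of colour $e$ are those in $t(e,S)$. Hence $\Phi(\N\lhd\M)=S$.
\end{itemize}
\end{lemma}
\begin{proof}
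Both claims follow by induction on formulas, since $\Diamond\psi$ is true at $x\in\N$ iff $\psi\in S$ or $\psi$ is true at a successor of $x$ in $\N$. In $(b)$, the second alternative implies the first, by the induction hypothesis and idleness.
\end{proof}

We write $\F\preceq\F'$ if $\Phi[\F\lhd\G]\subseteq\Phi[\F'\lhd\G]$ for all $\Phi$ and all frames $\G$. This is a preorder.

\begin{lemma}\label{preorder}
\begin{itemize}
\item[$(a)$] If $\F\preceq\F'$ and $\F'$ is a frame for $L$, then so is $\F$.
\item[$(b)$] If $\F\preceq\F'$ and $\G\preceq\G'$, then $\F\lhd\G\preceq\F'\lhd\G'$.
\item[$(c)$] If $\F$ and $\F'$ are finite non-degenerate clusters with all subsets internal and $|\F|\le|\F'|$, then $\F\preceq\F'$.
\end{itemize}
\end{lemma}
\begin{proof}
$(a)$ Take the empty $\G$ and $\Phi=\sub(\neg\psi)$ for $\psi\in L$. $(b)$ We have $\F\lhd\G\preceq\F'\lhd\G$ by associativity of $\lhd$, and $\F'\lhd\G\preceq\F'\lhd\G'$ by Lemma~\ref{local}~$(a)$. $(c)$ Give the extra points a colour that is already used in $\F$.
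\end{proof}

A \emph{$\bullet$-step} is a set consisting of one irreflexive point. A \emph{$\circ$-step} is a non-empty set each point of which sees some point of the set. A \emph{$\ast$-ladder} in a frame is an infinite sequence $V_0\subset V_1\subset\cdots$ of internal upsets such that every $V_{j+1}\setminus V_j$ is a $\ast$-step. The next lemma is all we need to know about validity in tadpoles.

\begin{lemma}\label{ladder}
If $V_0\subset V_1\subset\cdots$ is a $\ast$-ladder in $\F$, then $\T_k^\ast\lhd V_0\preceq\F$ for every $k$. In particular, $\T_k^\ast\preceq\T_l^\ast$ for all $k$ and $l$.
\end{lemma}
\begin{proof}
Fix $\Phi$, $\G$, a model $\N$ on $\T_k^\ast$ and a model $\M$ on $V_0\lhd\G$. Let $e_j$ be the colour of $b_j$, and let $S_j$ be the profile of $b_{j-1}\lhd\dots\lhd b_0\lhd\M$. The $S_j$ increase, so there are $m$ and $S$ with $S_j=S$ for all $j\ge m$. For $j\ge m$, the successors of $b_j$ have profile $S$ and all $\Phi$-formulas true at $b_j$ are in $S$, so $e_j$ is idle for $S$. As the valuation is internal, every colour in the head is $e_j$ for some $j\ge m$. By Lemma~\ref{local}~$(b)$, $\N\lhd\M$ has profile $S$.

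Now extend $\M$ to a model on $\F\lhd\G$ by giving colour $e_j$ to $V_{j+1}\setminus V_j$, for $j<m$, and colour $e_m$ to $\F\setminus V_m$. This valuation is internal. Collapsing each $V_{j+1}\setminus V_j$ to $b_j$ is a bisimulation from $V_m\lhd\G$ onto $b_{m-1}\lhd\dots\lhd b_0\lhd\M$, so $V_m\lhd\G$ has profile $S$. Since $e_m$ is idle for $S$, the whole model has profile $S$ as well.

For the last claim, take $V_j=\{b_0,\dots,b_{j-1}\}$ in $\T_l^\ast$.
\end{proof}

\subsection{Canonical models}
Fix a logic $L$ and a finite set $\tau$ of variables. The points of the canonical $\tau$-model for $L$ are the maximal $L$-consistent sets of $\tau$-formulas, and $xRy$ iff $\Diamond\psi\in x$ for all $\psi\in y$. A formula is true at $x$ iff it belongs to $x$. We also have
\begin{equation}\label{le}
x\le y\quad\text{iff}\quad\Diamond^+\psi\in x\text{ for all }\psi\in y.
\end{equation}
Indeed, if $x\not\le y$, there are $\psi',\psi''\in y$ with $\psi'\notin x$ and $\Diamond\psi''\notin x$, and we can take $\psi=\psi'\land\psi''$. The other direction is clear.

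For a point $r$, let $\M_r$ be the submodel on $\{y\mid r\le y\}$, with the sets definable by formulas as its internal sets. As $L\supseteq\KFT$, its relation is transitive and connected. As $L$ is closed under substitution, $\M_r$ is based on a frame for $L$.

For a cluster $C=C(x)$ of $\M_r$, put $\up C=\{y\mid x\le y\}$ and $\Up C=\{y\mid x<y\}$. A \emph{cone} is a set that is empty or of the form $\up C$. We call $C$ a \emph{limit} if $\Up C$ is not a cone.

\begin{lemma}\label{canon}
The following hold in $\M_r$.
\begin{itemize}
\item[$(a)$] The points of a cluster have distinct colours, and there is no infinite chain $x_0<x_1<\cdots$. So every non-empty set meets a last cluster, and the cones are well-ordered by inclusion.
\item[$(b)$] An upset is internal iff it is a cone.
\item[$(c)$] A limit $C$ is non-degenerate, and every formula true somewhere in $C$ is true somewhere in $\Up C$.
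\item[$(d)$] If $C$ is a limit and $Y\subseteq\Up C$ is finite, then there is a ladder of cones $V_0\subset V_1\subset\dots\subseteq\Up C$ with $Y\subseteq V_0$.
\end{itemize}
\end{lemma}
\begin{proof}
$(a)$ Let $J$ be a $\le$-convex set each point of which sees, within $J$, all colours occurring in $J$. All points of $J$ see the same points outside $J$. Hence the identity together with all pairs of equally coloured points of $J$ is a bisimulation. Bisimilar points of $\M_r$ are equal, so the points of $J$ have distinct colours, and $J$ is finite. This applies to every non-degenerate cluster. Given a chain $x_0<x_1<\cdots$, it would also apply to the infinite set
\[
J_m=\{y\mid x_m\le y\le x_j\text{ for some }j\},
\]
where $m$ is so large that $J_m,J_{m+1},\dots$ all contain the same colours.

$(b)$ Let $U$ be a cone with root $y$, other than the whole model, and let $x$ lie in the last cluster outside $U$. By~\eqref{le}, there is $\psi\in x$ with $\Diamond^+\psi\notin y$. Then $\neg\Diamond^+\psi$ defines $U$. Conversely, let $U$ be a non-empty upset and let $\Gamma$ consist of the formulas true throughout $U$ and all $\Diamond^+\psi$ with $\psi\in y\in U$. A finite part of $\Gamma$ is true at the least of finitely many points of $U$, so $\Gamma$ extends to a maximal consistent set $z$. Each $\psi\in z$ is true somewhere in $U$, so $r\le z$ by~\eqref{le}. If a formula defines $U$, then it is in $\Gamma$, and so $z\in U$. By~\eqref{le} again, $z$ is a root of $U$.

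$(c)$ If $\psi$ were true in $C$ but nowhere in $\Up C$, then $\neg\Diamond^+\psi$ would define $\Up C$, contrary to $(b)$. In particular, $\psi\in x$ implies $\Diamond\psi\in x$ for $x\in C$, so $xRx$.

$(d)$ Choose a cone $U_0$ with $Y\subseteq U_0\subseteq\Up C$. Given a cone $U_j\subseteq\Up C$, we have $U_j\ne\Up C$, so the last cluster $E_j$ outside $U_j$ lies in $\Up C$. Put $U_{j+1}=\up E_j=E_j\cup U_j$. If almost all $E_j$ are degenerate, a final segment of the sequence $(U_j)$ is a $\bullet$-ladder. Otherwise, the $U_j$ with non-degenerate $E_j$ form a $\circ$-ladder.
\end{proof}

For $\sigma\subseteq\tau$, let $\pi(x)$ be the set of $\sigma$-formulas in $x$; it is a point of the canonical $\sigma$-model. Clearly, $\pi$ preserves $\sigma$-colours, and $xRy$ implies $\pi(x)R\pi(y)$. Moreover,
\begin{equation}\label{back}
\text{if $\pi(x)Rz$, then $xRy$ for some $y$ with $\pi(y)=z$,}
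\end{equation}
because $z\cup\{\psi\mid\Box\psi\in x\}$ is $L$-consistent. So $\pi$ maps $\M_r$ onto $\M_{\pi(r)}$.

\begin{lemma}\label{proj}
The map $\pi\colon\M_r\to\M_{\pi(r)}$ has the following properties.
\begin{itemize}
\item[$(a)$] Images and preimages of cones are cones, and the preimage of a $\ast$-ladder is a $\ast$-ladder.
\item[$(b)$] Let $D$ be a cluster of $\M_{\pi(r)}$ and $C$ the last cluster in $\pi^{-1}(D)$. Then $\pi(C)=D$ and $\Up C=\pi^{-1}(\Up D)$. Also, $C$ is a limit iff $D$ is, and $C$ is degenerate iff $D$ is, in which case $C=\pi^{-1}(D)$.
\end{itemize}
\end{lemma}
\begin{proof}
$(a)$ Images of cones are cones by~\eqref{back}. The preimage of an internal upset is an upset defined by the same formula, so Lemma~\ref{canon}~$(b)$ applies. The preimage of a $\circ$-step is a $\circ$-step by~\eqref{back}. The preimage of a $\bullet$-step is non-empty and contains no $R$-related points, so it is a $\bullet$-step by connectedness.

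$(b)$ If $D$ is degenerate, then $\pi^{-1}(D)$ is a $\bullet$-step, and so equals $C$. Otherwise, by~\eqref{back}, a point of $C$ sees a preimage of each point of $D$, and this preimage lies in $C$. So $C$ is non-degenerate and $\pi(C)=D$. The equality $\Up C=\pi^{-1}(\Up D)$ holds because $\pi$ is monotone and $C$ is last. By $(a)$, $\Up C$ is then a cone iff $\Up D$ is.
\end{proof}

\section{Interpolant existence in logics above $\KFT$}\label{iep}

Throughout this section, $L$ is a logic, $\varphi_1$ and $\varphi_2$ are formulas, and
\begin{gather*}
\sigma=\sig(\varphi_1)\cap\sig(\varphi_2),\qquad\delta=\sig(\varphi_1)\cup\sig(\varphi_2),\\
\Phi=\sub(\varphi_1)\cup\sub(\varphi_2),\qquad n=|\Phi|.
\end{gather*}
Words are $\delta$-models, and idleness refers to $\Phi$.

\subsection{Witnesses and the algorithm}

\begin{definition}\label{block}
A \emph{block} is a pair of words $(u_1X_1,u_2X_2)$, where the $X_i$ are pieces and one of the following holds:
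\begin{itemize}
\item[$(a)$] $X_1$ and $X_2$ are irreflexive points of the same $\sigma$-colour, and $u_1$, $u_2$ are empty;
\item[$(b)$] $X_1$ and $X_2$ are non-degenerate clusters with the same set of $\sigma$-colours;
\item[$(c)$] $X_1$ and $X_2$ are based on the same tadpole and give each of its points the same $\sigma$-colour.
\end{itemize}
In $(b)$ and $(c)$, we also require that every $\sigma$-colour occurring in $u_1$ or $u_2$ occurs in the $X_i$. We call the $u_i$ the \emph{bodies} and the $X_i$ the \emph{anchors} of the block. A pair of words is \emph{matching} if it is a componentwise concatenation of blocks.
\end{definition}

\begin{lemma}\label{bisim}
If $(w_1,w_2)$ is matching, then any roots of $w_1$ and $w_2$ with the same $\sigma$-colour are $\sigma$-bisimilar.
\end{lemma}
\begin{proof}
Call a point \emph{free} unless it lies in the tail of an anchor; roots are free. In each block, relate the free points of the two words that have the same $\sigma$-colour. In case $(c)$, also relate the two copies of each $b_j$ in the anchors. Then every point has a partner in its own block.

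Let $x_1$ be related to $x_2$ and let $x_1Ry_1$. If $y_1$ lies in a later block, $x_2$ sees all partners of $y_1$. If $y_1$ lies in the tail of the anchor of the same block, $x_2$ sees its copy. Otherwise, $x_1$ and $y_1$ are free points of one block, of kind $(b)$ or $(c)$. Then $x_2$ is free and sees the whole anchor $X_2$, which contains a partner of $y_1$. The other direction is symmetric.
\end{proof}

\begin{definition}
A word is \emph{stable} if, for each of its suffixes $Xv$ with $X$ a tadpole, all colours of $X$ are idle for $\Phi(v)$. A \emph{witness} is a matching pair $(w_1,w_2)$ of stable words based on frames for $L$, together with roots $y_1$, $y_2$ of the same $\sigma$-colour such that $w_1,y_1\models\varphi_1$ and $w_2,y_2\models\neg\varphi_2$.
\end{definition}

\begin{example}
The following formulas are taken from~\cite[Example 3.6]{KWZ}:
\begin{align*}
\varphi_1&=\Diamond(p_1\land\Diamond^+\neg q_1)\land\Box(p_2\to\Box^+q_1),\\
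\varphi_2&=\neg[\Diamond(p_2\land\Diamond^+\neg q_2)\land\Box(p_1\to\Box^+q_2)].
\end{align*}
Let $w_i$ consist of two irreflexive points coloured $\emptyset$ and $\{p_i\}$, followed by $\T_2^\bullet$ with head colours $\{p_1,q_i\}$ and $\{p_2,q_i\}$. The two roots form a block of kind $(a)$ and the rest forms one of kind $(c)$. Splitting enough periods off the tails, as further blocks of kind $(a)$, makes the words stable without changing the models. Every non-empty internal set has an irreflexive last point, so we obtain a witness for $L=\GLT$.
\end{example}

The following two theorems are proved in \S\ref{ss:exist} and \S\ref{ss:shrink}.

\begin{theorem}\label{exist}
For every logic $L$, the formulas $\varphi_1$ and $\varphi_2$ have no interpolant in $L$ iff there is a witness.
\end{theorem}

\begin{theorem}\label{small}
For every finitely axiomatisable logic $L$, there is a constant $c_L$ such that, whenever there is a witness, there is one whose words have size at most $c_Ln$.
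\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
A formula $\psi$ belongs to $L$ iff $\top$ and $\psi$ have an interpolant. As $L$ is consistent, its $\Diamond$-free formulas are exactly the tautologies, so the IEP is \coNP-hard.

For the upper bound, we guess two words of size at most $c_Ln$, their division into blocks and their roots, and check in polynomial time that they form a witness. The conditions on blocks and $\sigma$-colours are checked directly. To check stability and the truth of $\varphi_1$ and $\neg\varphi_2$, we read each word from right to left, keeping the profile of the suffix read so far. For a finite piece, this is ordinary model checking, by Lemma~\ref{local}~$(a)$. For a tadpole, we test that its colours are idle and then use Lemma~\ref{local}~$(b)$.

It remains to check that a word $w$ is based on a frame for $L$. Let $L=\KFT\oplus\alpha$ and $\Psi=\sub(\neg\alpha)$, and write $\Psi[w]$ for the $\Psi$-spectrum of the frame of $w$. This frame is a frame for $L$ iff no member of $\Psi[w]$ contains $\neg\alpha$. There are at most $s=2^{2^{|\Psi|}}$ spectra. By Lemma~\ref{local}~$(a)$, $\Psi[Xv]$ is determined by $\Psi[v]$ and the frame of the piece $X$. By Lemma~\ref{ladder}, the size of the head of a tadpole does not matter here. All clusters with at least $2^{|\Psi|}$ points act alike as well, since only the set of colours in a cluster affects a profile. Thus $\Psi[w]$ is computed by a finite automaton that depends only on $\alpha$.
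\end{proof}

\begin{remark}
The automaton can be constructed from $\alpha$. Only the transitions for tadpoles need comment. By the proof of Lemma~\ref{ladder}, putting $\T_k^\ast$ in front of a model can produce a profile $S$ iff some colour is idle for $S$ and finitely many points of type $\ast$ can produce $S$. Points that do not enlarge the profile can be omitted, so $|\Psi|$ points suffice.
\end{remark}

\subsection{Proof of Theorem~\ref{exist}}\label{ss:exist}
If there is a witness, an interpolant would be true at $y_1$ and false at $y_2$, contrary to Lemma~\ref{bisim}.

Conversely, suppose there is no interpolant. We begin in the usual way. The formula $\neg\varphi_2$ is $L$-consistent with the set of all $\sigma$-formulas $\chi$ such that $(\varphi_1\to\chi)\in L$, for otherwise a conjunction of such $\chi$ would be an interpolant. Extend these formulas to a point $r_2$ of the canonical $\delta$-model. Then $\pi(r_2)\cup\{\varphi_1\}$ is $L$-consistent too, for otherwise $(\varphi_1\to\neg\chi)\in L$ for some $\chi\in\pi(r_2)$, and so $\neg\chi\in r_2$. Extend it to a point $r_1$. We now have
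\[
\varphi_1\in r_1,\qquad\neg\varphi_2\in r_2,\qquad\pi(r_1)=\pi(r_2).
\]
Put $\M_i=\M_{r_i}$ and $\M_0=\M_{\pi(r_1)}$, and let $\pi_i\colon\M_i\to\M_0$ be the restriction of $\pi$, for $i=1,2$.

\begin{definition}
A word $w$ \emph{represents} a cone $U$ of $\M_i$ if
\begin{itemize}
\item[--] $w$ is stable and $\Phi(w)=\Phi(U)$;
\item[--] for each root of $U$, some root of $w$ satisfies the same $\Phi$-formulas;
\item[--] the frame of $w$ is $\preceq$ the frame of $U$.
\end{itemize}
\end{definition}

The empty word represents the empty cone. Larger cones are reached by two kinds of step.

\begin{lemma}\label{step}
Let $C$ be a cluster of $\M_i$.
\begin{itemize}
\item[$(a)$] If $C$ is not a limit and $w$ represents $\Up C$, then $Cw$ represents $\up C$.
\item[$(b)$] Let $C$ be a limit, let $V_0\subset V_1\subset\dots\subseteq\Up C$ be a $\ast$-ladder with $\Phi(V_0)=\Phi(\Up C)$, and let $X$ be a piece on some $\T_k^\ast$ with the same set of colours as $C$. If $w$ represents $V_0$, then $Xw$ represents $\up C$.
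\end{itemize}
\end{lemma}
\begin{proof}
$(a)$ By Lemma~\ref{canon}~$(a)$ and $(b)$, $C$ is a piece and $\up C=C\lhd\Up C$. Apply Lemmas~\ref{local}~$(a)$ and~\ref{preorder}~$(b)$.

$(b)$ Let $S=\Phi(w)=\Phi(V_0)$. By Lemma~\ref{canon}~$(c)$, $S=\Phi(\up C)$ and each point of $C$ sees exactly $\up C$. So the $\Phi$-formulas true at a point of $C$ of colour $e$ are those in $t(e,S)$, and $t(e,S)\subseteq S$. Thus all colours of $X$ are idle for $S$, and Lemma~\ref{local}~$(b)$ gives the first two conditions. By Lemmas~\ref{preorder}~$(b)$ and~\ref{ladder}, the frame of $Xw$ is $\preceq\T_k^\ast\lhd V_0\preceq\up C$.
\end{proof}

Applied to one model, these steps produce the bodies of blocks.

\begin{lemma}\label{body}
If $V\subseteq U$ are cones of $\M_i$ and $w$ represents $V$, then there is a word $u$, using only colours that occur in $U\setminus V$, such that $uw$ represents $U$.
\end{lemma}
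\begin{proof}
We use induction on $U$. If $U=V$, take the empty word. Otherwise, $U=\up C$ with $V\subseteq\Up C$. If $C$ is not a limit, apply the induction hypothesis to $\Up C$ and then Lemma~\ref{step}~$(a)$. If $C$ is a limit, Lemma~\ref{canon}~$(d)$ gives a ladder in $\Up C$ whose first member $V_0$ contains a root of $V$ (if $V\ne\emptyset$) and, for each formula in $\Phi(\Up C)$, a point satisfying it. Apply the induction hypothesis to $V_0$ and then Lemma~\ref{step}~$(b)$.
\end{proof}

Applied to both models at once, they produce the anchors.

\begin{lemma}\label{pair}
Any cones $U_1$ of $\M_1$ and $U_2$ of $\M_2$ with $\pi_1(U_1)=\pi_2(U_2)$ are represented by a matching pair of words.
\end{lemma}
\begin{proof}
We use induction on the cone $\pi_1(U_1)$ of $\M_0$. If it is empty, take two empty words. So suppose it is $\up D$, and let $C_i$ be the last cluster in $\pi_i^{-1}(D)$. By Lemma~\ref{proj}~$(b)$, the $C_i$ have the same $\sigma$-colours as $D$, and they are degenerate, or limits, exactly when $D$ is. We first find a matching pair $(w_1,w_2)$ and pieces $X_i$ such that $X_iw_i$ represents $\up C_i$.

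\emph{Case} 1: $D$ is not a limit. The induction hypothesis gives a matching pair $(w_1,w_2)$ representing the cones $\Up C_i=\pi_i^{-1}(\Up D)$. Put $X_i=C_i$ and use Lemma~\ref{step}~$(a)$.

\emph{Case} 2: $D$ is a limit. Choose finite sets $Y_i\subseteq\Up C_i$ containing, for each formula in $\Phi(\Up C_i)$, a point satisfying it. By Lemma~\ref{canon}~$(d)$, there is a $\ast$-ladder $(V_j)$ in $\Up D$ with $\pi_1(Y_1)\cup\pi_2(Y_2)\subseteq V_0$. By Lemma~\ref{proj}, its preimage under $\pi_i$ is a $\ast$-ladder in $\Up C_i$, and $\Phi(\pi_i^{-1}(V_0))=\Phi(\Up C_i)$. The induction hypothesis gives a matching pair $(w_1,w_2)$ representing the cones $\pi_i^{-1}(V_0)$. List as $(c_1^j,c_2^j)$, $j<k$, all pairs in $C_1\times C_2$ whose two points have the same $\sigma$-colour. Every point of $C_1$ and $C_2$ occurs in this list. Let $X_i$ be the piece on $\T_k^\ast$ in which $a_j$ has the colour of $c_i^j$, and use Lemma~\ref{step}~$(b)$.

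In both cases, we have $\up C_i\subseteq U_i$, because $U_i$ meets $\pi_i^{-1}(D)$. Lemma~\ref{body} gives words $u_i$ such that $u_iX_iw_i$ represents $U_i$ and all colours of $u_i$ occur in $U_i\setminus\up C_i\subseteq\pi_i^{-1}(D)$. So the $\sigma$-colours of the $u_i$ occur in $D$, and hence in both anchors. If $D$ is degenerate, then $U_i=\up C_i$ and the $u_i$ are empty. Thus $(u_1X_1,u_2X_2)$ is a block.
\end{proof}

Now apply Lemma~\ref{pair} to $U_i=\M_i$. The resulting words $w_i$ are stable, and they are based on frames for $L$ by Lemma~\ref{preorder}~$(a)$. Choose a root $y_i$ of $w_i$ that satisfies the same $\Phi$-formulas as $r_i$. Since $\Phi$ contains $\varphi_1$, $\varphi_2$ and all variables in $\sigma$, we have a witness. This proves Theorem~\ref{exist}.\qed

\subsection{Proof of Theorem~\ref{small}}\label{ss:shrink}
Let $L=\KFT\oplus\alpha$, $\Psi=\sub(\neg\alpha)$ and $s=2^{2^{|\Psi|}}$, as before. Take a witness $(w_1,w_2)$, $y_1$, $y_2$ with as few pieces as possible. We first bound the number of pieces and then their sizes.

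\emph{Step} 1. The \emph{state} of a word $v$ is the pair $(\Phi(v),\Psi[v])$. Suppose $w_i=uvv'$, where $u$ is non-empty and $vv'$ has the same state as $v'$. By Lemma~\ref{local}~$(a)$, deleting $v$ changes neither the $\Phi$-formulas true at the remaining points nor the states of the suffixes that start in $u$. So $uv'$ is stable, is based on a frame for $L$, and has the root $y_i$ with the same $\Phi$-formulas as before.

Consider the pairs of suffixes that follow the blocks. No two of them have the same pair of states, for otherwise we could delete the blocks in between. Profiles grow with the suffix, so the pair of profiles takes at most $2n+1$ values. Hence the number $B$ of blocks is at most $(2n+1)s^2$.

Similarly, the suffixes that follow two different pieces of one body have different states, since a block remains a block when pieces are deleted from a body. So a body along which the profile changes $d$ times has at most $(d+1)s$ pieces. The profile changes at most $n$ times along $w_i$. Therefore $w_i$ has at most $B+(n+B)s=\mathcal O(n)$ pieces.

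\emph{Step} 2. In each $w_i$, mark
\begin{itemize}
\item[--] the root $y_i$, and one point of every piece, not in a tail;
\item[--] for each $\psi\in\Phi(w_i)$, a point satisfying $\psi$ in the last piece that has such a point. By stability and Lemma~\ref{local}~$(b)$, this piece is not a tadpole.
\end{itemize}
Next, for every point marked so far, mark a point of the same $\sigma$-colour, not in a tail, in each of the two anchors of its block. Finally, in blocks of kind $(c)$, mark $a_j$ in both anchors if it is marked in one. Altogether, $\mathcal O(n)$ points are marked.

Delete the unmarked points from all pieces that are clusters. Replace each tadpole by the tadpole piece of the same type $\ast$ whose head consists of its marked points, in their original order. By the choice of marks, every block remains a block. By Lemmas~\ref{preorder} and~\ref{ladder}, the new words are based on frames for $L$.

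We show, from right to left, that the profile of every suffix and the $\Phi$-formulas true at every marked point are unchanged. Consider a piece followed by a suffix whose profile $S$ is unchanged. For an irreflexive point, there is nothing to prove. For a tadpole, the remaining colours are still idle for $S$, and Lemma~\ref{local}~$(b)$ applies. For a cluster, every $\Phi$-formula true in it is either in $S$ or true at a marked point of the cluster, so the claim follows by induction on formulas. In particular, the new words are stable, $\varphi_1$ is still true at $y_1$, and $\varphi_2$ is still false at $y_2$. They form a witness of size $\mathcal O(n)$, with a constant that depends only on $s$. This proves Theorem~\ref{small}.\qed

\section{Outlook and open problems}\label{outlook}

Linearity and finite generation were used to order the cones well, and finite axiomatisability only to make the set of spectra finite. Since $\varphi$ is $L$-consistent iff $\varphi$ and $\neg\top$ have no interpolant in $L$, the argument also reproves that finitely axiomatisable logics above $\KFT$ are decidable~\cite{ZA} and in \coNP~\cite{LW}. We end with three questions.

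\begin{description}
\item[Q1] It is conjectured in~\cite{KWZ} that the IEP is \coNP-complete for all consistent finitely axiomatisable Priorean temporal logics. Profiles have an obvious two-sided version, but cones are no longer well-ordered in that setting. Is there an induction that can replace Lemma~\ref{pair}?
\item[Q2] Our constant $c_L$ is doubly exponential in the length of the axiom, whereas the bound of~\cite{KWZ} is polynomial in the size of the frames in the canonical axioms of $L$. Can one have a bound that is both linear in $n$ and polynomial in the axiom?
\item[Q3] Like the proof in~\cite{KWZ}, ours does not construct interpolants. Can an interpolant be read off efficiently from a failed search for a witness? For lower bounds on the size of modal interpolants, see~\cite{CKW}.
\end{description}

\end{document}
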